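\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The Optimal Error of Randomness Extraction from\\
Generalized and Distributed Santha-Vazirani Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized Santha-Vazirani (SV) source is produced by an adversary who
repeatedly throws one of finitely many dice, choosing each die in view of the
earlier outcomes. In the distributed version, each of $k$ parties sees one
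coordinate of every outcome, and the parties must agree on a random bit without
communicating. Beigi, Etesami and Gohari characterized when this is possible for
non-degenerate sources. For one party, Beigi, Bogdanov, Etesami and Guo removed
this assumption and showed that the optimal error from $n$ samples is constant,
exponentially small, or $n^{-\Theta(1)}$ with an undetermined exponent.

We classify all sources, for any number of parties, and determine the exponent.
To each source we attach a \emph{depth} $\lambda\in\{0,1,2,\dots,\infty\}$,
computable in polynomial time. The optimal error is exponentially small if
$\lambda=0$, bounded away from zero if $\lambda=\infty$, and otherwise
$\Theta(n^{-1/(2\lambda)})$. For one party the exponents that occur are exactly
$1/2,1/6,1/14,1/30,\dots$; for two or more they are exactly
$1/2,1/4,1/6,1/8,\dots$. Unlike in the non-degenerate case, a common bit may be
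extractable even when nothing can be extracted from the parties' common data. We
also find the optimal number of output bits per sample for every extractable source.
\end{abstract}

\section{Introduction}

Algorithms and protocols are usually designed for unbiased and independent random
bits, which physical sources seldom provide. Von Neumann~\cite{vN} showed how to
obtain such bits from a coin of unknown but fixed bias. Santha and
Vazirani~\cite{SV} showed that this becomes impossible once an adversary may switch
between two biased coins in view of the earlier tosses: no function of the outcomes
is close to unbiased against every strategy.

Beigi, Etesami and Gohari~\cite{BEG} replaced the two coins by an arbitrary finite
set $\mathcal S$ of dice, and found that deterministic extraction from these
\emph{generalized SV sources} is sometimes possible. They also introduced
\emph{distributed SV sources}, whose outcomes are split between two parties. In both
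models they settled the non-degenerate case, where every face has positive
probability under every die. They asked about the degenerate case and about the best
possible error. This paper addresses both questions.

\vspace{.15in}\noindent
{\bf Deterministic extractors for generalized SV sources.}
By~\cite{BEG}, extraction is possible if some function of the face has mean zero and
positive variance under every die, and impossible if no non-zero function has mean
zero under every die. The strongest results we know of are due to Beigi, Bogdanov,
Etesami and Guo~\cite{BBEG}, who call the sufficient condition $\mathrm{NK}^+$. They
prove the following.
\begin{itemize}
\item Under $\mathrm{NK}^+$, one can extract $m$ bits with error $\delta$ from
$O(m+\log(1/\delta))$ samples. Without it, $o(1/\delta^2)$ samples do not suffice
even for one bit.
\item Extraction is possible if and only if a hereditary condition, HNK, holds:
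every non-empty set of dice admits a non-zero function, on the union of their
supports, with mean zero under each of them. The error is then polynomially small,
and their proof gives an exponent of about $1/(6\cdot2^{|\mathcal S|})$.
\item HNK can be decided in coNP.
\end{itemize}
Thus, for sources that satisfy HNK but not $\mathrm{NK}^+$, the exponent was known
only to lie between an exponentially small number and $1/2$. We show that the
optimal error of every such source is $\Theta(n^{-1/(2^{r+1}-2)})$ for an integer
$r\ge1$, and that every $r$ occurs. We also decide HNK and compute $r$ in polynomial
time.

\vspace{.15in}\noindent
{\bf Common randomness extractors.}
The \emph{common data} of a distributed source is the part of an outcome that every
party can compute with certainty. For i.i.d.\ sources, the results of G\'acs and
K\"orner~\cite{GK} and Witsenhausen~\cite{Wit} say that common randomness can come
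only from the common data. The main theorem on distributed sources
in~\cite[Theorem~20]{BEG} extends this principle to non-degenerate SV sources. The
classification in~\cite{BBEG} is for one party, and to our knowledge the degenerate
distributed case has remained open.

Our main result, Theorem~\ref{thm:main}, covers all sources and any number of
parties. A common bit can be extracted exactly when a linear-algebraic parameter
$\lambda$, the depth, is finite. For $1\le\lambda<\infty$ the optimal error is
$\Theta(n^{-1/(2\lambda)})$. The result for one party stated above is a special
case. The theorem also shows that the reduction to common data is false in general.

\vspace{.15in}\noindent
{\bf Example.}
Suppose the adversary has two dice. The first shows Alice and Bob the same side of a
fair red coin. The second shows them, with probability $1/2$ each, either the same
side of a fair blue coin or opposite sides of a fair red coin. The common data takes
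three values: blue heads, blue tails, and red. The adversary can keep it constant by
always throwing the first die, so nothing can be extracted from it. Nevertheless
this source has depth $1$ (Example~\ref{ex:two}), and the parties can agree on a bit
with error $\Theta(n^{-1/2})$. They do so by giving red coins a small weight. The
adversary cannot make many red coins disagree without also releasing blue coins,
which then decide the output.

\vspace{.15in}\noindent
{\bf Proof techniques.}
Each party runs a random walk in $[0,1]$, driven by its own observations, and
outputs the nearer endpoint. Suppose that the steps have size $\theta$ under some
die. To reach error $\eps$, the drift of a step should be $O(\eps\theta^2)$, and the
steps of different parties should differ by $O(\eps\theta)$. The largest step size
that can be guaranteed for all dice under these two requirements turns out to be of
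order $\eps^\lambda$, which leads to $\eps^{-2\lambda}$ samples.

The first requirement is the mean-variance ratio condition of~\cite{BBEG}. From that
paper we also take the ideas of adding functions at different scales and of slowing
the walk near the endpoints. The new ingredients are the second requirement, the
optimal choice of scales, a step size that grows as the samples run out, and a
potential function that keeps the parties' walks together. This potential smooths
the absolute value, in the spirit of Yamada and Watanabe~\cite{YW}.

For the lower bound we follow~\cite{BEG,BBEG} in tracking the adversary's optimal
value along the tree of outcomes. We show that at every node some die violates one
of the two requirements or makes the step small. The repeated squaring in this
argument resembles Sturm's error bound for linear matrix inequalities~\cite{Sturm}.
To control disagreement we use a stopping argument of the kind behind Burkholder's
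weak-type inequality~\cite{Burk}, in place of the maximal correlation used
in~\cite{BEG}.

\vspace{.15in}\noindent
{\bf Contributions to information theory.}
Once a single common bit can be extracted, the common data does determine the number
of bits per sample. Theorem~\ref{thm:rate} shows that the optimal rate is the least
entropy of the common data under a single die. This extends the G\'acs--K\"orner
theorem to adversarial sources.

\vspace{.15in}\noindent
{\bf Notations.}
Expectation under die $s$ is written $\E_{(s)}$, and
$\|f\|_{(s)}=\E_{(s)}[f^2]^{1/2}$. Conditional expectation given the first $t$
samples is written $\E_t$. The Euclidean norm on $\mathbb R^2$ is $|\cdot|$, and
logarithms are to base $2$. Constants, including those in $O$, $\Omega$ and
$\Theta$, may depend on the source but not on $n$ or on the adversary's strategy.

\section{Distributed SV sources and their depth}

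\begin{definition}[Distributed SV source]
Let $\mathcal A_1,\dots,\mathcal A_k$ be finite sets, $k\ge1$, and let
$\mathcal W=\mathcal A_1\times\dots\times\mathcal A_k$ be the set of \emph{faces}. A
source is given by distributions $p_s$ on $\mathcal W$, indexed by a finite
non-empty set $\mathcal S$ of \emph{dice}. The support of $p_s$ is denoted by
$\mathcal W_s$. At time $t$ the adversary picks a die $S_t$ as a possibly random
function of $W_1,\dots,W_{t-1}$. The sample $W_t$ is drawn from $p_{S_t}$, and party
$i$ sees its $i$-th coordinate.
\end{definition}

The cases $k=1$ and $k=2$ are the generalized and the distributed sources
of~\cite{BEG}.

\begin{definition}[Extraction error]
An $m$-bit extractor consists of functions $\Gamma_i:\mathcal A_i^n\to\{0,1\}^m$ for
$1\le i\le k$. Let $K_i$ be the output of party $i$. The extractor has \emph{error
at most $\delta$} if, for every strategy, each $K_i$ is $\delta$-close to uniform in
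total variation distance and $\Pr[K_1=\dots=K_k]\ge1-\delta$. We write $\delta_n$
for the least error of a one-bit extractor on $n$ samples. The source is
\emph{extractable} if $\delta_n\to0$.
\end{definition}

A randomized strategy is a mixture of deterministic ones, so it suffices to bound
the error against deterministic strategies.

\subsection{Levels and depth}

A \emph{profile} is a tuple $X=(X_1,\dots,X_k)$ of functions
$X_i:\mathcal A_i\to\mathbb R$. We view $X_i$ also as a function on $\mathcal W$.
Each die defines three seminorms on the vector space of profiles:
\[
\sigma_s(X)=\|X_1\|_{(s)},\qquad
\mu_s(X)=\sum_{i}\big|\E_{(s)}[X_i]\big|,\qquad
\nu_s(X)=\Big(\sum_{i}\|X_i-X_1\|_{(s)}^2\Big)^{1/2}.
\]
They measure size, drift and disagreement. We call $X$ \emph{balanced} on $s$ if
$\mu_s(X)=0$, and \emph{consistent} on $s$ if $\nu_s(X)=0$.

\begin{definition}[Depth]\label{def:depth}
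We assign \emph{levels} $\lambda_s$ to the dice in rounds $j=0,1,2,\dots$. In round
$j$, form the linear space
\[
\mathcal V_j=\big\{X:\ \mu_s(X)=0\text{ whenever }2\lambda_s\ge j,\quad
\nu_s(X)=0\text{ whenever }\lambda_s\ge j\big\},
\]
where a die that has no level yet counts as satisfying both inequalities. Each such
die $s$ receives the level $\lambda_s=j$ if $\sigma_s(X)>0$ for some
$X\in\mathcal V_j$. A die that never receives a level has $\lambda_s=\infty$. The
\emph{depth} of the source is $\lambda=\max_s\lambda_s$.
\end{definition}

A die that has no level before round $j$ ends with $\lambda_s\ge j$, so the formula
for $\mathcal V_j$ also holds with the final levels. Note that
\begin{equation}\label{eq:vanish}
X\in\mathcal V_j\text{ and }j<\lambda_s\quad\Longrightarrow\quad
X_1=\dots=X_k=0\text{ on }\mathcal W_s .
\end{equation}

We can now state the main result.

\begin{theorem}\label{thm:main}
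Consider a distributed SV source with $k\ge1$ parties and depth $\lambda$.
\begin{enumerate}
\item[(i)] If $\lambda=0$, then $\delta_n\le2^{-\Omega(n)}$.
\item[(ii)] If $1\le\lambda<\infty$, then
$\delta_n=\Theta\big(n^{-1/(2\lambda)}\big)$.
\item[(iii)] If $\lambda=\infty$, then $\inf_n\delta_n>0$.
\end{enumerate}
\end{theorem}

The new part is (ii). Given Proposition~\ref{prop:depth} below, part (i) also
follows from~\cite{BBEG}, and part (iii) for $k\le2$ follows by applying~\cite{BEG}
to a subset of the dice. Section~\ref{sec:proof} proves all three parts directly.

\subsection{Common data of a set of dice}

Let $\mathcal T\subseteq\mathcal S$ be non-empty. Join two faces in
$\bigcup_{s\in\mathcal T}\mathcal W_s$ if they agree in some coordinate. The
\emph{common data} $C_{\mathcal T}$ is the connected component that contains the
outcome. Every party can compute it as long as only dice of $\mathcal T$ are thrown.
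For $k=1$ it is the outcome itself, and for $k=2$ the variable $C_{\mathcal S}$ is
the common data of~\cite{BEG}.

\begin{proposition}\label{prop:depth}
The depth has the following properties.
\begin{enumerate}
\item[(a)] $\lambda=0$ if and only if some function of $C_{\mathcal S}$ has mean
zero and positive variance under every die.
\item[(b)] $\lambda<\infty$ if and only if, for every non-empty
$\mathcal T\subseteq\mathcal S$, some non-zero function of $C_{\mathcal T}$ has mean
zero under every die of $\mathcal T$.
\item[(c)] If $\lambda$ is finite, then $\lambda\le2^{|\mathcal S|-1}-1$. If
moreover $k=1$, then $\lambda+1$ is a power of two.
\item[(d)] If the probabilities are rational, then $\lambda$ can be computed from
them in polynomial time.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:depth}. By Theorem~\ref{thm:main}, condition (b)
characterizes the extractable sources. The next two examples realize all possible
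positive finite depths.

\begin{example}\label{ex:one}
Let $k=1$ and $r\ge1$, with faces $j^+,j^-$ for $0\le j\le r$. For each $j\le r$
take a die uniform on $\{j^+,j^-\}$, and for each $j<r$ take another die uniform on
$\{j^+,j^-,(j+1)^+\}$. We say that these dice have index $j$. A function $X$ is
balanced on all dice of index at least $j$ if and only if $X(j^+)=-X(j^-)$ and
$X(i^\pm)=0$ for all $i>j$. Hence exactly the dice of index $0$ have level $0$.
Inductively, if the dice of index $j$ have level $l$, then no further die receives a
level until their constraints are dropped in round $2l+1$. In that round exactly the
dice of index $j+1$ receive one. Thus $\lambda=2^r-1$.
\end{example}

\begin{example}\label{ex:two}
Let $k=2$ and $\ell\ge1$, and let both alphabets be $\{j^+,j^-:0\le j\le\ell\}$. Die
$\ell$ is uniform on $(\ell^+,\ell^+)$ and $(\ell^-,\ell^-)$. For $0\le j<\ell$, die
$j$ is uniform on
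\[
(j^+,j^+),\quad(j^-,j^-),\quad\big((j+1)^+,(j+1)^-\big),\quad
\big((j+1)^-,(j+1)^+\big).
\]
We claim that in round $j\le\ell$ exactly die $j$ receives a level. Assume this for
the earlier rounds and let $X\in\mathcal V_j$. Balance on dice
$\ell,\ell-1,\dots,j$ gives $X_1(i^+)=-X_1(i^-)$ for $i\ge j$. For $i>j$,
consistency on dice $i-1$ and $i$ gives $X_1(i^+)=X_2(i^-)=X_1(i^-)$. So
$X_1(i^\pm)=0$ for $i>j$, and no die $i>j$ receives level $j$. On the other hand,
let $X_1$ and $X_2$ both equal $\pm1$ on $j^\pm$ and $0$ elsewhere. This profile is
balanced on all dice and consistent on dice $j,\dots,\ell$, so it lies in
$\mathcal V_j$ and gives die $j$ its level. Thus $\lambda=\ell$.

Here $C_{\mathcal S}$ is constant under die $\ell$. The case $\ell=1$ is the example
in the introduction.
\end{example}

Adding parties who see the same letter as the first party does not change
$\delta_n$. We therefore obtain the following.

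\begin{corollary}
For $k=1$, the exponents in Theorem~\ref{thm:main}(ii) are exactly the numbers
$1/(2^{r+1}-2)$ with integer $r\ge1$. For each $k\ge2$, they are exactly the numbers
$1/(2\ell)$ with integer $\ell\ge1$, and each is attained by a source whose common
data the adversary can keep constant.
\end{corollary}

\section{The optimal error of common random bit extraction}\label{sec:proof}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:upper}
and~\ref{thm:lower} below.

\subsection{An upper bound on the error of randomness extractors}

\begin{theorem}\label{thm:upper}
If $1\le\lambda<\infty$, then $\delta_n=O(n^{-1/(2\lambda)})$. If $\lambda=0$, then
$\delta_n\le2^{-\Omega(n)}$.
\end{theorem}

We first construct the steps of the walks.

\begin{lemma}\label{lem:steps}
Let $\lambda<\infty$. There is $b\in(0,1]$, and for each $\eps\in(0,b]$ a profile
$X^\eps$ with values in $[-1/2,1/2]$, with the following property. For every die $s$
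and party $i$, writing $\theta=\eps^{\lambda_s}$, we have
\begin{gather}
|X_i^\eps|\le\theta/2\quad\text{and}\quad|X_i^\eps-X_1^\eps|\le\eps\theta
\qquad\text{on }\mathcal W_s,\label{eq:pointwise}\\
\big|\E_{(s)}[X_i^\eps]\big|\le\eps\theta^2\quad\text{and}\quad
\E_{(s)}\big[(X_i^\eps)^2\big]\ge b\theta^2.\label{eq:moments}
\end{gather}
If $\lambda=0$, then $X^\eps$ is balanced and consistent on every die.
\end{lemma}

\begin{proof}
For a die $s$ of level $j$, the equation $\sigma_s=0$ defines a proper subspace of
$\mathcal V_j$. A real vector space is not a finite union of proper subspaces. So
for $0\le j\le\lambda$ we can pick $Y^j\in\mathcal V_j$ with $\sigma_s(Y^j)>0$ for
all dice $s$ of level $j$, taking $Y^j=0$ if there are none. Scale these profiles so
that $\sum_j\max_{i,a}|Y^j_i(a)|\le1/2$, and set
\[
X^\eps=\sum_{j=0}^{\lambda}\eps^jY^j,\qquad
\beta=\min_s\sigma_s(Y^{\lambda_s})\in(0,1/2],\qquad b=\beta^2/4.
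\]
Fix $s$. The terms with $j<\lambda_s$ vanish on $\mathcal W_s$ by~\eqref{eq:vanish}.
The terms with $j\le\lambda_s$ are consistent on $s$, and those with
$j\le2\lambda_s$ are balanced on $s$. These facts give the first three inequalities
and the final assertion. Lastly,
$\|X_i^\eps\|_{(s)}\ge\theta(\beta-\eps/2)\ge\theta\beta/2$, because
$\eps\le b\le\beta$.
\end{proof}

Let $h(z)=z(1-z)$. A party in position $z\in(0,1)$ who observes the value
$x\in[-1/2,1/2]$ will move to $z+h(z)x$, which again lies in $(0,1)$. Expanding
gives
\begin{equation}\label{eq:u}
h\big(z+h(z)x\big)=h(z)(1+u),\qquad\text{where }u=(1-2z)x-h(z)x^2,\quad|u|\le2|x|.
\end{equation}

\begin{lemma}\label{lem:sqrt}
In~\eqref{eq:u} we have $\sqrt{1+u}\le1+(1-2z)x/2-x^2/24$.
\end{lemma}

\begin{proof}
Write $h=h(z)$. Since $|u|\le1$,
\[
\sqrt{1+u}=1+\frac u2-\frac{u^2}{2(1+\sqrt{1+u})^2}\le1+\frac u2-\frac{u^2}{12}.
\]
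Also $u^2\ge(1-2z)^2x^2/2-h^2x^4$ and $(1-2z)^2=1-4h$. Therefore
\[
\frac u2-\frac{u^2}{12}\le\frac{(1-2z)x}2
-x^2\Big(\frac1{24}+\frac h3-\frac{h^2x^2}{12}\Big),
\]
and the last bracket is at least $1/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eta=b/24$ and $\gamma=b/96$. Assume first that $\lambda\ge1$, and define
\[
\eps_t=\big(\eta^{-2\lambda}+\gamma(n-t)\big)^{-1/(2\lambda)},\qquad0\le t\le n.
\]
This sequence increases from $\eps_0\le(\gamma n)^{-1/(2\lambda)}$ to $\eps_n=\eta$.
Party $i$ computes
\[
Z_{i,0}=\tfrac12,\qquad Z_{i,t}=Z_{i,t-1}+h(Z_{i,t-1})\,X_i^{\eps_t}(W_t),
\]
which uses only its own coordinates. It outputs $K_i=1$ if $Z_{i,n}>1/2$, and
$K_i=0$ otherwise. We show that the error is $O(\eps_0)$.

Fix a deterministic strategy. Let $\theta_t=\eps_t^{\lambda_{S_t}}$, which is
determined by the first $t-1$ samples and satisfies $\eps_t^\lambda\le\theta_t\le1$.
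The ratio $r_t=\eps_t/\eps_{t-1}$ obeys
\begin{equation}\label{eq:ratio}
1\le r_t=\big(1+\gamma\eps_t^{2\lambda}\big)^{1/(2\lambda)}
\le1+\gamma\theta_t^2\le2.
\end{equation}

\emph{Step 1: each output is almost unbiased.}
By Lemma~\ref{lem:sqrt}, \eqref{eq:moments} and $\eps_t\le b/24$,
\begin{equation}\label{eq:decay}
\E_{t-1}\sqrt{h(Z_{i,t})}
\le\Big(1+\frac{\eps_t\theta_t^2}2-\frac{b\theta_t^2}{24}\Big)\sqrt{h(Z_{i,t-1})}
\le(1-2\gamma\theta_t^2)\sqrt{h(Z_{i,t-1})}.
\end{equation}
Put $P_t=\eps_t\sqrt{h(Z_{i,t})}$. By \eqref{eq:ratio} and~\eqref{eq:decay} we have
$\E_{t-1}[P_t]\le(1-\gamma\theta_t^2)P_{t-1}$, and summing over $t$ gives
\[
\E[P_n]+\gamma\sum_{t=1}^n\E[\theta_t^2P_{t-1}]\le P_0=\eps_0/2.
\]
Define $Q_{i,t}=\eps_t\theta_t^2h(Z_{i,t-1})$. Since $h\le\sqrt h/2$ and $r_t\le2$,
we have $Q_{i,t}\le\theta_t^2P_{t-1}$. Also $\min(z,1-z)\le\sqrt{h(z)}$. Hence
\begin{equation}\label{eq:budget}
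\sum_{t=1}^n\E[Q_{i,t}]\le\frac{\eps_0}{2\gamma},\qquad
\E|K_i-Z_{i,n}|\le\frac{\eps_0}{2\eta}.
\end{equation}
By~\eqref{eq:moments},
\begin{equation}\label{eq:drift}
\big|\E_{t-1}[Z_{i,t}]-Z_{i,t-1}\big|\le Q_{i,t}.
\end{equation}
Together, \eqref{eq:budget} and~\eqref{eq:drift} give $|\E[K_i]-1/2|=O(\eps_0)$.

\emph{Step 2: the outputs agree.}
Fix $i\neq1$ and consider the vector
\[
v_t=(D_t,G_t)\in\mathbb R^2,\qquad D_t=Z_{i,t}-Z_{1,t},\qquad
G_t=\eps_th(Z_{1,t})>0.
\]
Condition on the first $t-1$ samples. Abbreviate $z=Z_{1,t-1}$, $z'=Z_{i,t-1}$,
$x=X_1^{\eps_t}(W_t)$, $x'=X_i^{\eps_t}(W_t)$ and $\theta=\theta_t$. Let $u$ be as
in~\eqref{eq:u}, and let $\xi=(1-z-z')x'$. By~\eqref{eq:pointwise}, $|u|\le\theta$
and $|\xi|\le\theta/2$. Since $h(z')-h(z)=(z'-z)(1-z-z')$,
\[
D_t=(1+\xi)D_{t-1}+h(z)(x'-x),\qquad G_t=r_t(1+u)G_{t-1}.
\]
Thus $v_t=(1+\xi)v_{t-1}+e$, where
\[
e=\Big(h(z)(x'-x),\ \big[(r_t-1)(1+u)+u-\xi\big]G_{t-1}\Big).
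\]
By \eqref{eq:pointwise} and~\eqref{eq:ratio}, each coordinate of $e$ is at most
$2\theta G_{t-1}$ in absolute value, so $|e|^2\le8\theta^2G_{t-1}^2$.

For any non-zero $y\in\mathbb R^2$, concavity of the square root gives
\[
|y+e|\le|y|+\frac{2\langle y,e\rangle+|e|^2}{2|y|}
=\Big\langle\frac y{|y|},\,y+e\Big\rangle+\frac{|e|^2}{2|y|}.
\]
Take $y=(1+\xi)v_{t-1}$. Then $2|y|\ge G_{t-1}$, and the unit vector
$y/|y|=v_{t-1}/|v_{t-1}|$ does not depend on $W_t$. Taking expectations, we get
\begin{equation}\label{eq:norm}
\E_{t-1}|v_t|\le\big|\E_{t-1}[v_t]\big|+8\theta^2G_{t-1}.
\end{equation}

It remains to bound the drift of $v_t$. By~\eqref{eq:drift},
$|\E_{t-1}[D_t]-D_{t-1}|\le Q_{i,t}+Q_{1,t}$. Next,
$|\E_{t-1}[u]|\le\eps_t\theta^2+\theta^2/16\le\theta^2/2$, and so
\[
\big|\E_{t-1}[G_t]-G_{t-1}\big|\le(2\gamma\theta^2+\theta^2/2)\,G_{t-1}
\le\theta^2G_{t-1}.
\]
As $\theta^2G_{t-1}\le Q_{1,t}$, inequality~\eqref{eq:norm} yields
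\[
\E_{t-1}|v_t|\le|v_{t-1}|+Q_{i,t}+10\,Q_{1,t}.
\]
Since $|v_0|=\eps_0/4$, it follows from~\eqref{eq:budget} that
$\E|D_n|\le\E|v_n|=O(\eps_0)$. Therefore
\[
\Pr[K_i\ne K_1]\le\E|K_i-Z_{i,n}|+\E|D_n|+\E|Z_{1,n}-K_1|=O(\eps_0).
\]
A union bound over $i$ finishes the case $\lambda\ge1$.

If $\lambda=0$, use the same extractor with $\eps_t=\eta$ for all $t$. By the last
assertion of Lemma~\ref{lem:steps}, the $k$ walks coincide and form a martingale.
Inequality~\eqref{eq:decay} holds with $\theta_t=1$, so the error is at most
$(1-2\gamma)^n$.
\end{proof}

\subsection{A lower bound on the error of randomness extractors}

\begin{theorem}\label{thm:lower}
If $1\le\lambda<\infty$, then $\delta_n=\Omega(n^{-1/(2\lambda)})$. If
$\lambda=\infty$, then $\inf_n\delta_n>0$.
\end{theorem}

We use a standard consequence of the equivalence of norms. For seminorms $N,N'$ on a
finite-dimensional space,
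\begin{equation}\label{eq:seminorm}
\ker N\subseteq\ker N'\quad\Longrightarrow\quad
N'\le LN\ \text{ for some constant }L.
\end{equation}
The next lemma says that the profiles of Lemma~\ref{lem:steps} cannot be improved.

\begin{lemma}\label{lem:rigid}
If $\lambda<\infty$, there is $B\ge1$ with the following property. For every
$\eps\in(0,1]$ and every profile $X$ with values in $[-1,1]$, some die $s$ satisfies
\begin{equation}\label{eq:rigid}
\sigma_s(X)^2\le B\eps^{2\lambda}+\frac{\mu_s(X)}\eps+\frac{\nu_s(X)^2}{\eps^2}.
\end{equation}
If $\lambda=\infty$, the same holds without the term $B\eps^{2\lambda}$, for some
fixed $\eps\in(0,1]$ that depends only on the source.
\end{lemma}

\begin{proof}
The seminorm
\[
N_j=\sum_{s:\,2\lambda_s\ge j}\mu_s+\sum_{s:\,\lambda_s\ge j}\nu_s
\]
has kernel $\mathcal V_j$. By \eqref{eq:vanish} and~\eqref{eq:seminorm}, there is a
constant $L_j\ge1$ such that
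\begin{equation}\label{eq:errorbound}
\sigma_s\le L_jN_j\qquad\text{whenever }\lambda_s>j.
\end{equation}
From now on all seminorms are evaluated at $X$. We may assume that
$\sigma_s^2>\mu_s/\eps+\nu_s^2/\eps^2$ for every $s$, since otherwise we are done.
Then
\begin{equation}\label{eq:assume}
0<\sigma_s\le1,\qquad\mu_s\le\eps\sigma_s^2,\qquad\nu_s\le\eps\sigma_s
\qquad\text{for all }s.
\end{equation}

Let $\lambda<\infty$. We show by induction on $j$ that there are constants
$B_j\ge1$, independent of $X$ and $\eps$, such that
\[
\sigma_s\le B_j\,\eps^{\min(j,\lambda_s)}\qquad\text{for all }s.
\]
For $j=0$ take $B_0=1$. Assume the claim for $j$. If $2\lambda_s\ge j$, then
$2\min(j,\lambda_s)\ge j$, so~\eqref{eq:assume} gives $\mu_s\le B_j^2\eps^{j+1}$. If
$\lambda_s\ge j$, it gives $\nu_s\le B_j\eps^{j+1}$. Hence
$N_j\le2|\mathcal S|B_j^2\eps^{j+1}$. Take $B_{j+1}=2|\mathcal S|L_jB_j^2$. The
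claim for $j+1$ follows from~\eqref{eq:errorbound} when $\lambda_s>j$, and from the
claim for $j$ when $\lambda_s\le j$. Now a die of level $\lambda$
satisfies~\eqref{eq:rigid} with $B=B_\lambda^2$.

Let $\lambda=\infty$. Fix $j$ larger than twice every finite level, so that $N_j$
involves only dice of infinite level. Let $\sigma>0$ be the largest $\sigma_s$ among
these dice. By \eqref{eq:errorbound} and~\eqref{eq:assume},
$\sigma\le2|\mathcal S|L_j\eps\sigma$. For $\eps=1/(4|\mathcal S|L_j)$ this is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\lambda<\infty$, set $\eps=(16Bn)^{-1/(2\lambda)}$, so that
$nB\eps^{2\lambda}=1/16$. If $\lambda=\infty$, take $\eps$ from
Lemma~\ref{lem:rigid}. Let $\Gamma_1,\dots,\Gamma_k$ be a one-bit extractor with
error at most $\delta$, where $\delta>0$. We show that $\delta=\Omega(\eps)$.

\emph{Step 1: the adversary.}
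For strings over $\mathcal A_i$, define by backward induction
\[
\alpha_i(a_1,\dots,a_n)=\Gamma_i(a_1,\dots,a_n),\qquad
\alpha_i(a_1,\dots,a_{t-1})
=\max_s\sum_{w\in\mathcal W}p_s(w)\,\alpha_i(a_1,\dots,a_{t-1},w_i).
\]
Let $U_{i,t}\in[0,1]$ be the value of $\alpha_i$ on the first $t$ letters seen by
party $i$. Under every strategy, $U_{i,t}$ is a supermartingale with $U_{i,n}=K_i$.
The number $U_{i,0}$ equals $\Pr[K_i=1]$ under the strategy that always picks a
maximizing die, so $|U_{i,0}-1/2|\le\delta$.

Given the first $t-1$ samples, the increment $U_{i,t}-U_{i,t-1}$ is a function of
the $i$-th coordinate of $W_t$. These $k$ functions form a profile with values in
$[-1,1]$. Our adversary throws the die that Lemma~\ref{lem:rigid} provides for this
profile, and all probabilities below refer to this strategy. Write
$\sigma(t),\mu(t),\nu(t)$ for the three seminorms of this profile under this die.
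They are determined by the first $t-1$ samples. Since each $U_{i,t}$ is a
supermartingale,
\begin{equation}\label{eq:mu}
\E\sum_{t=1}^n\mu(t)=\sum_i\big(U_{i,0}-\E[K_i]\big)\le2k\delta.
\end{equation}

\emph{Step 2: a stopping time.}
Let $I$ be the indicator of the event that the outputs are not all equal, and put
\[
J_t=\E_t[I]+\sum_i\big(U_{i,t}-\E_t[K_i]\big).
\]
Every summand is a non-negative supermartingale, and $J_0\le3k\delta$. Since
$|\E_t[K_i]-\E_t[K_1]|\le\E_t[I]$, we have $|U_{i,t}-U_{1,t}|\le J_t$ for all $i$.

Let $M=6k\delta$. Let $\tau$ be the first $t$ with $J_t>M$, or $n$ if there is none.
Optional stopping and Markov's inequality give $\Pr[\tau<n]\le1/2$. Let $p_{\min}$
be the least positive probability of a face under a die. From $J_t\ge0$ and
$\E_{t-1}[J_t]\le J_{t-1}$ we get $J_t\le J_{t-1}/p_{\min}$ almost surely. Hence
\begin{equation}\label{eq:close}
|U_{i,t}-U_{1,t}|\le M\quad\text{for }t<\tau,\qquad
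|U_{i,\tau}-U_{1,\tau}|\le M/p_{\min}.
\end{equation}

\emph{Step 3: quadratic variations.}
The event $t\le\tau$ is determined by the first $t-1$ samples. So every adapted
process $F_t$, with increments $\Delta_t=F_t-F_{t-1}$, satisfies
\begin{equation}\label{eq:qv}
\E\sum_{t=1}^\tau\E_{t-1}[\Delta_t^2]
=\E[F_\tau^2]-F_0^2-2\,\E\sum_{t=1}^\tau F_{t-1}\E_{t-1}[\Delta_t].
\end{equation}
Apply this to $F_t=U_{i,t}-U_{1,t}$, for which $|\E_{t-1}[\Delta_t]|\le\mu(t)$, and
sum over $i$. By \eqref{eq:mu} and~\eqref{eq:close},
\begin{equation}\label{eq:nu}
\E\sum_{t=1}^\tau\nu(t)^2\le k\big(M^2/p_{\min}^2+4kM\delta\big)=O(\delta^2).
\end{equation}
Next apply~\eqref{eq:qv} to $F_t=U_{1,t}-1/2$. Here $|F_t|\le1/2$ and
$|F_0|\le\delta$, and $F_\tau^2=1/4$ when $\tau=n$. Thus
\begin{equation}\label{eq:sigma}
\E\sum_{t=1}^\tau\sigma(t)^2\ge\frac18-\delta^2-2k\delta.
\end{equation}

Finally, sum~\eqref{eq:rigid} over $t\le\tau$ and take expectations. By
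\eqref{eq:mu}, \eqref{eq:nu} and~\eqref{eq:sigma},
\[
\frac18-\delta^2-2k\delta\le\frac1{16}+\frac{2k\delta}\eps
+O\Big(\frac{\delta^2}{\eps^2}\Big).
\]
Since $\eps\le1$, this forces $\delta/\eps$ to be at least a positive constant.
\end{proof}

\section{Extraction of many common random bits}

Let $H_{(s)}(C_{\mathcal S})$ be the Shannon entropy of the common data under die
$s$, and let
\[
H^*=\min_sH_{(s)}(C_{\mathcal S}).
\]

\begin{theorem}\label{thm:rate}
Consider a distributed SV source of finite depth $\lambda$, and fix $R>0$.
\begin{enumerate}
\item[(a)] If $R<H^*$, then $\lfloor Rn\rfloor$ bits can be extracted from $n$
samples with error $2^{-\Omega(n)}$ when $\lambda=0$, and with error
$O\big(n^{-1/(2\lambda)}(\log n)^{1+1/(2\lambda)}\big)$ when $\lambda\ge1$. The
constants may depend on $R$.
\item[(b)] If $R>H^*$, then for all large $n$ the error of every
$\lfloor Rn\rfloor$-bit extractor is at least a positive constant.
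\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:lower}, applied to the first output bit, the error in (a) for
$\lambda\ge1$ is optimal up to the logarithmic factor. To achieve it, the parties
extract a short common seed from the last samples and apply a seeded extractor to
the common data of the earlier ones. This order is the one used in block-source
extraction~\cite{NZ}. Part (b) reduces to the i.i.d.\ case, where it is a
multi-party form of the G\'acs--K\"orner converse~\cite{GK}.
Appendix~\ref{app:rate} contains the proof.

\section{Future Work}

Theorem~\ref{thm:main} determines the error for one bit up to a constant factor
whenever the depth is positive. At depth zero it gives only an upper bound, and the
exact rate of decay is open.

For many bits, we do not know whether the logarithmic factor in
Theorem~\ref{thm:rate} is needed. When $H^*=0$, as in Example~\ref{ex:two}, the
parties can extract $n^{\Omega(1)}$ bits by applying Theorem~\ref{thm:upper} to
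consecutive blocks, but not $\Omega(n)$ bits. It would be interesting to find the
right order.

Finally, the lower bound uses that there are finitely many dice. For an infinite
compact family, other exponents may appear.

\appendix

\section{Proof of Proposition~\ref{prop:depth}}\label{app:depth}

Suppose that $X$ is consistent on every die of $\mathcal T$. Then $X_1$ takes the
same value on any two adjacent faces of $\bigcup_{s\in\mathcal T}\mathcal W_s$, so
on this set it is a function of $C_{\mathcal T}$. Conversely, every function of
$C_{\mathcal T}$ arises in this way, because each coordinate determines the
component.

(a) The depth is zero if and only if no $\sigma_s$ vanishes identically on
$\mathcal V_0$. Since $\mathcal V_0$ is not a finite union of proper subspaces, this
holds if and only if a single $X\in\mathcal V_0$ has $\sigma_s(X)>0$ for all $s$. By
the correspondence above, this is the stated condition.

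(b) Let $\lambda<\infty$ and let $\mathcal T$ be non-empty. Choose $s\in\mathcal T$
of least level $j$, and $X\in\mathcal V_j$ with $\sigma_s(X)>0$. Then $X$ is
balanced and consistent on every die of $\mathcal T$, and gives the required
function.

Conversely, suppose that the set $\mathcal T$ of dice of infinite level is
non-empty. For large $j$, the space $\mathcal V_j$ consists of all profiles that are
balanced and consistent on every die of $\mathcal T$. By~\eqref{eq:vanish} these
vanish on $\bigcup_{s\in\mathcal T}\mathcal W_s$, so the condition fails for
$\mathcal T$.

(c) A die can receive a level $j\ge1$ only if $\mathcal V_j\ne\mathcal V_{j-1}$.
This requires $j=\lambda_s+1$ or $j=2\lambda_s+1$ for a die $s$ of smaller level. So
the least finite level is $0$, and each further one is at most twice the preceding
one plus one. There are at most $|\mathcal S|$ distinct levels, which gives the
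bound. If $k=1$, then every $\nu_s$ is zero and only $j=2\lambda_s+1$ is possible.
By induction, every finite level is then one less than a power of two.

(d) By the proof of (c), it suffices to run round $0$ and the rounds $\lambda_s+1$
and $2\lambda_s+1$, in increasing order, as levels are assigned. Dice that have no
level when these rounds are exhausted have infinite level. There are at most
$2|\mathcal S|+1$ such rounds, and their indices have $O(|\mathcal S|)$ bits. In
each of them, $\mathcal V_j$ is given by linear equations whose coefficients are
$0$, $\pm1$ or marginal probabilities of the dice. We find a basis by Gaussian
elimination, and test for each remaining die $s$ whether some basis vector has
$\sigma_s>0$. \qed

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

Let $C_t$ be the common data $C_{\mathcal S}$ of the sample $W_t$, and let
$C^n=(C_1,\dots,C_n)$. Under any strategy, the law of $C_t$ given $C^{t-1}$ is a
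mixture of the laws $p_s(c)$ of the common data under the dice. Thus $C^n$ is a
generalized SV source that every party observes.

\subsection{Proof of part (a)}

We use the following theorem of Guruswami, Umans and Vadhan~\cite{GUV}. For every
constant $\kappa>0$, all positive integers $l\le l'$ and all $\eps>0$, there is a
function $\mathrm{Ext}:\{0,1\}^{l'}\times\{0,1\}^d\to\{0,1\}^m$, with
$d=O(\log l'+\log(1/\eps))$ and $m\ge(1-\kappa)l$, whose output is $\eps$-close to
uniform whenever the first argument has min-entropy at least $l$ and the second (the
seed) is uniform and independent of it.

Choose $R<H''<H'<H^*$ and $\kappa\in(0,1)$ with $(1-\kappa)^2H''>R$. Let
$N=\lfloor(1-\kappa)n\rfloor$. For a small enough $\zeta>0$, every die satisfies
$\sum_cp_s(c)^{1+\zeta}\le2^{-\zeta H'}$, as one sees by differentiating at
$\zeta=0$. By convexity, so does every mixture of dice. Hence, under any strategy,
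the law $\pi$ of $C^N$ satisfies $\E[\pi(C^N)^\zeta]\le2^{-\zeta H'N}$. Markov's
inequality gives
\[
\Pr\big[\pi(C^N)>2^{-H''N}\big]\le2^{-\zeta(H'-H'')N}.
\]
So for large $n$, the string $C^N$ is $2^{-\Omega(n)}$-close to having min-entropy
at least $H''N-1$. Each party encodes $C^N$ in $O(n)$ bits, applies $\mathrm{Ext}$
with $l=\lfloor H''N-1\rfloor$, and keeps $\lfloor Rn\rfloor$ output bits. It
remains to obtain the seed from the last $n-N\ge\kappa n$ samples.

If $\lambda\ge1$, take $\eps=1/n$, so that $d=O(\log n)$. Apply
Theorem~\ref{thm:upper} to $d$ consecutive blocks of $\lfloor\kappa n/d\rfloor$
samples. Conditioned on everything before it, each block is generated by some
strategy, and so yields a bit with error $\delta'=O((d/n)^{1/(2\lambda)})$.
Therefore, conditioned on the first $N$ samples, each party's seed is
$d\delta'$-close to uniform, and the seeds all agree except with probability
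$d\delta'$. The total error is at most $d\delta'+1/n+2^{-\Omega(n)}$.

If $\lambda=0$, the common data satisfies $\mathrm{NK}^+$ by
Proposition~\ref{prop:depth}(a). By~\cite[Theorem~2]{BBEG}, one can then extract $d$
bits from it with error $\eps$ using $O(d+\log(1/\eps))$ samples, and again this
holds conditioned on the first $N$ samples. Take $\eps=2^{-\kappa'n}$, with
$\kappa'>0$ so small that $\kappa n$ samples suffice. The total error is
$2^{-\Omega(n)}$. \qed

\subsection{Proof of part (b)}

Mix a die that attains $H^*$ with a small positive weight of every other die. This
gives a distribution $q$, with support $\bigcup_s\mathcal W_s$, under which the
common data has entropy $H_q<R$. Let the adversary produce i.i.d.\ samples from $q$.

For each value $c$ of the common data, the support of $q(\cdot\,|\,c)$ is connected.
So if $X_1=\dots=X_k$ on this support, then $X_1$ is constant on it.
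By~\eqref{eq:seminorm}, there is a constant $L$ such that, for every $c$ and every
profile $X$,
\begin{equation}\label{eq:poincare}
\Var_q[X_1\,|\,c]\le L\sum_i\E_q\big[(X_i-X_1)^2\,\big|\,c\big].
\end{equation}

Condition on $C^n=c^n$. The samples remain independent. For each $i$, let $f_i$ be a
real function of the letters of party $i$. By independence, the Doob martingale of
$f_i$ depends only on those letters, so at each step the $k$ increments form a
profile. Apply~\eqref{eq:poincare} at each step and sum. Orthogonality of martingale
increments gives
\[
\Var[f_1\,|\,c^n]\le L\sum_i\E\big[(f_i-f_1)^2\,\big|\,c^n\big].
\]

Now consider an $\lfloor Rn\rfloor$-bit extractor with error $\delta$. Take $f_i$ to
be the indicator of $K_i=y$ and sum over $y$. We obtain
\[
1-\max_y\Pr[K_1=y\,|\,c^n]\le1-\sum_y\Pr[K_1=y\,|\,c^n]^2
\le2L\sum_i\Pr[K_i\ne K_1\,|\,c^n].
\]
Hence there is a function $g$ with $\Pr[K_1\ne g(C^n)]\le2Lk\delta$. With
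probability $1-o(1)$, the string $C^n$ lies in a typical set of size
$2^{n(H_q+o(1))}$. The image of this set under $g$ has measure $o(1)$ under the
uniform distribution on $\{0,1\}^{\lfloor Rn\rfloor}$, and it contains $K_1$ with
probability at least $1-2Lk\delta-o(1)$. Since $K_1$ is $\delta$-close to uniform,
$\delta\ge1/(2Lk+1)-o(1)$. \qed

\begin{thebibliography}{99}

\bibitem{BBEG} S.~Beigi, A.~Bogdanov, O.~Etesami and S.~Guo.
Optimal deterministic extractors for generalized Santha-Vazirani sources.
In \emph{APPROX/RANDOM 2018}, LIPIcs, article 30. Theorem numbers refer to the
preprint \emph{Complete classification of generalized Santha-Vazirani sources},
arXiv:1709.03053.

\bibitem{BEG} S.~Beigi, O.~Etesami and A.~Gohari.
Deterministic randomness extraction from generalized and distributed
Santha-Vazirani sources. \emph{SIAM J. Comput.} 46(1):1--36, 2017. Theorem numbers
refer to arXiv:1412.6641.

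\bibitem{Burk} D.~L. Burkholder. Martingale transforms.
\emph{Ann. Math. Statist.} 37:1494--1504, 1966.

\bibitem{GK} P.~G\'acs and J.~K\"orner. Common information is far less than mutual
information. \emph{Problems of Control and Information Theory} 2:149--162, 1973.

\bibitem{GUV} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and
randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM} 56(4), article 20,
2009.

\bibitem{NZ} N.~Nisan and D.~Zuckerman. Randomness is linear in space.
\emph{J. Comput. System Sci.} 52:43--52, 1996.

\bibitem{SV} M.~Santha and U.~V. Vazirani. Generating quasi-random sequences from
semi-random sources. \emph{J. Comput. System Sci.} 33:75--87, 1986.

\bibitem{Sturm} J.~F. Sturm. Error bounds for linear matrix inequalities.
\emph{SIAM J. Optim.} 10:1228--1248, 2000.

\bibitem{vN} J.~von Neumann. Various techniques used in connection with random
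digits. \emph{National Bureau of Standards Applied Mathematics Series} 12:36--38,
1951.

\bibitem{Wit} H.~S. Witsenhausen. On sequences of pairs of dependent random
variables. \emph{SIAM J. Appl. Math.} 28:100--113, 1975.

\bibitem{YW} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic
differential equations. \emph{J. Math. Kyoto Univ.} 11:155--167, 1971.

\end{thebibliography}
\end{document}
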